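\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\spa}{\operatorname{span}}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\EB}{\textup{\textbf{EB}}}
\newcommand{\DD}{\textup{\textbf{DD}}}
\newcommand{\SP}{\textup{\textbf{SP}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Centering with Hindsight: Superlinear Convergence for Nonsmooth Fixed Point Algorithms, without Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

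\begin{document}
\maketitle

\begin{abstract}
Centering methods try to jump to the point about which the iterates of an algorithm, such as Douglas--Rachford or ADMM, are winding. We show that this strategy can be made superlinearly convergent for nonsmooth operators that are available only as black boxes.

Our method is deterministic, has no parameters to tune, and converges for every firmly nonexpansive operator on $\R^n$ that has a fixed point. If the operator has an error bound and directional derivatives at the limit, the convergence is Q-superlinear in cycles of at most $n$ evaluations. We need no differentiability, strict complementarity, uniqueness of the solution, or generalized Jacobians. When the directional derivative has a H\"older remainder, accuracy $\varepsilon$ costs $O(\log(1/\varepsilon)/\log\log(1/\varepsilon))$ evaluations. For ADMM on polyhedral problems, including basis pursuit, the method terminates finitely.

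We prove that this order is optimal among deterministic algorithms in every fixed dimension $n\ge2$, and that superlinear convergence cannot be guaranteed if either hypothesis is dropped. Finally, the same two hypotheses permit local R-superlinear convergence, from function values alone, for arbitrary Lipschitz equations.
\end{abstract}

\section{Introduction}\label{s:intro}

A splitting algorithm reduces an optimization problem to finding a fixed point of an operator $T$. An error bound makes such an algorithm converge linearly, but often slowly. It is natural to ask whether one can converge \emph{superlinearly} while doing nothing with $T$ except evaluating it.

When $T$ is differentiable at the solution, quasi-Newton methods do this by learning a linear model. For a splitting operator, however, differentiability typically amounts to strict complementarity. Without it, $T$ remains nonlinear at every scale, and there is no linear model to learn.

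We will show that it is enough to learn one scalar function. Each step $y\mapsto Ty$ has a \emph{depth}: the factor by which it must be stretched to come closest to the limit point. If depths were known, every evaluation would supply a hyperplane through the limit, and at most $n$ evaluations would locate a fixed point. Our main observation is that the depth is asymptotically determined by the \emph{direction} of the step. Directions recur, by compactness, and the depths of old steps are visible in hindsight. An algorithm can therefore read the depths that it needs from its own history.

\subsection{Background}

The circumcentered-reflection method of Behling, Bello Cruz, and Santos \cite{BBS} centers the reflections that make up a Douglas--Rachford (DR) step. A variant is superlinearly convergent for convex feasibility problems under smoothness and interiority assumptions \cite{BBIS}. Lindstrom \cite{L} interpreted centering as the minimization of a spherical surrogate for a Lyapunov function. He built an operator $L_T$ that uses only values of $T$, justified it under a \emph{spiraling property}, proved that it is exact for DR with two lines, and observed large gains for basis pursuit. He proposed surrogates of higher dimension, and an analysis for affine and convex problems, as further work. Collard and Lindstrom \cite{CL} have recently obtained exact recovery for DR with two affine subspaces. Other accelerations that use only the trajectory include those of Poon and Liang \cite{PL} and of Fu, Zhang, and Boyd \cite{FZB}.

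Superlinear convergence for nonsmooth equations has been obtained along three lines. The first uses generalized derivatives, as in the semismooth Newton method \cite{QS} and the SuperPolyak method of Charisopoulos and Davis \cite{CD}. The second uses only function values, under hypotheses that make the map differentiable at the solution. This line runs from Ip and Kyparisis \cite{IK} to the SuperMann scheme of Themelis and Patrinos \cite{TP}, which treats nonexpansive operators under an error bound and is the closest predecessor of our main theorem. For smooth monotone equations, Jiang and Mokhtari \cite{JM} give explicit global rates. The third line allows a kink at the solution, but works in one dimension or exploits a known composite structure; see Sun and Han \cite{SH} and Potra, Qi, and Sun \cite{PQS}. We know of no earlier superlinear convergence theorem for a general black box in dimension $n\ge2$ that is only directionally differentiable at the solution.

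\subsection{Contributions and outline}

Section~\ref{s:prelim} fixes notation and hypotheses.

In Section~\ref{s:depth}, we show that every directionally differentiable, firmly nonexpansive operator has an asymptotic form of the spiraling property, once its steps are relaxed by a factor that depends on their direction (Theorem~\ref{thm:depth}).

In Section~\ref{s:method}, we introduce \emph{hindsight centering} and prove our main result (Theorem~\ref{thm:main}): global convergence, Q-superlinear convergence under an error bound and directional differentiability, and an explicit rate.

In Section~\ref{s:duality}, we apply the method to the dual of ADMM. It is superlinear on every solvable convex piecewise linear-quadratic problem, and finite on polyhedral ones (Corollary~\ref{cor:admm}).

In Section~\ref{s:lower}, we prove a matching lower bound, and show that neither hypothesis can be removed (Theorems~\ref{thm:lower} and~\ref{thm:necessary}).

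In Section~\ref{s:general}, we drop nonexpansivity. A different construction gives local R-superlinear convergence for all Lipschitz equations that satisfy the two hypotheses (Theorem~\ref{thm:general}). We conclude in Section~\ref{s:conclusion}.

\section{Preliminaries}\label{s:prelim}

Throughout, $E=\R^n$, $B(x,\rho)$ is a closed Euclidean ball, and $P_W$ is the orthogonal projection onto $W$. Arithmetic is exact, and cost is measured in evaluations of the operator.

\subsection{Firmly nonexpansive operators}

For $T:E\to E$ we write
\[
F:=\Id-T,\qquad R:=2T-\Id,\qquad Z:=\Fix T=F^{-1}(0),
\]
and call $Fy$ the \emph{residual} at $y$. Until Section~\ref{s:general}, we assume that $Z\neq\emptyset$ and that $T$ is firmly nonexpansive. Equivalently \cite[Chapter~4]{BC}, $R$ is nonexpansive, or
\begin{equation}\label{e:fne}
(\forall x,y\in E)\quad \langle x-y,Fx-Fy\rangle\ge\|Fx-Fy\|^2 .
\end{equation}
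In particular, $F$ is monotone and nonexpansive. Any nonexpansive $R$ is covered by taking $T=(\Id+R)/2$. We will use Halpern's iteration as a fallback.

\begin{lemma}[Lieder \cite{Lieder}]\label{lem:halpern}
Let $w_0=x$ and $w_{m+1}=\frac1{m+2}x+\frac{m+1}{m+2}Rw_m$. Then $\|Fw_m\|\le\dist(x,Z)/(m+1)$ for every $m$.
\end{lemma}

An immediate induction also gives $\|w_m-z\|\le\|x-z\|$ for every $z\in Z$.

\subsection{Error bounds and directional derivatives}

Our two hypotheses concern a single point $\bar x\in Z$.
\begin{itemize}[leftmargin=3em]
\item[\EB] There is $\kappa>0$ such that $\dist(y,Z)\le\kappa\|Fy\|$ for all $y$ near $\bar x$.
\item[\DD] The limit $Ge:=\lim_{t\downarrow0}F(\bar x+te)/t$ exists for every $e\in E$.
\end{itemize}
Condition \EB\ is also called metric subregularity. It does not require $\bar x$ to be isolated. Under \DD, the map $G$ is positively homogeneous and inherits \eqref{e:fne}, but it need not be linear or injective. The maps $e\mapsto F(\bar x+te)/t$ share a Lipschitz constant, so they converge uniformly on the unit sphere. Hence the nondecreasing function
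\begin{equation}\label{e:omega}
\omega(t):=\sup_{0<\|e\|\le t}\frac{\|F(\bar x+e)-Ge\|}{\|e\|}
\quad\text{tends to $0$ as $t\downarrow0$.}
\end{equation}

\subsection{The spiraling property and centering}

In \cite{L}, $T$ is said to spiral, with respect to a Lyapunov function $V$, if $\langle\nabla V(Ty),y-Ty\rangle=0$. For $V=\|\cdot-\bar x\|^2$, the local form of this property is as follows.
\begin{itemize}[leftmargin=3em]
\item[\SP] $\langle Ty-\bar x,Fy\rangle=0$ for all $y$ near $\bar x$.
\end{itemize}
Let $H(a,b)$ be the perpendicular bisector of the segment $[a,b]$. Then \SP\ says that $\bar x\in H(y,Ry)$. Outside of colinear cases, Lindstrom's update $L_Tx$ is the projection of $x$ onto the intersection of the two bisectors given by $y=x$ and $y=Tx$.

\section{Spiraling, and the depth of a step}\label{s:depth}

Property \SP\ is restrictive: it fails even for $T=\frac12\Id$. The following quantity measures its failure.

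\begin{definition}
For $y\notin Z$ and $z\in E$, the \emph{depth} of the step at $y$, relative to $z$, is
\[
\tau_z(y):=\frac{\langle y-z,Fy\rangle}{\|Fy\|^2}.
\]
\end{definition}

For $t>0$, we have $z\in H(y,y-2tFy)$ if and only if $\tau_z(y)=t$. Thus \SP\ says that $\tau_{\bar x}=1$ near $\bar x$. From \eqref{e:fne} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:tau}
(\forall\bar x\in Z)(\forall z\in E)\qquad \tau_{\bar x}(y)\ge1
\quad\text{and}\quad
|\tau_z(y)-\tau_{\bar x}(y)|\le\frac{\|z-\bar x\|}{\|Fy\|}.
\end{equation}

\subsubsection*{A motivating example}

Let $E=\R$, let $F\bar x=0$, and let $F$ have slope $a\in\left]0,1\right]$ to the right of $\bar x$ and slope $b\in\left]0,1\right]$ to the left. The depth $\tau_{\bar x}(y)$ is $1/a$ when $Fy>0$ and $1/b$ when $Fy<0$. Two steps in the same direction therefore have the same depth, and equating their depths gives the secant formula for $\bar x$.

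In higher dimensions, $Fy$ does not determine $y-\bar x$, even to first order, because $G$ need not be injective. It does determine the component of $y-\bar x$ along $Fy$, as we now show.

\subsubsection*{The general case}

\begin{lemma}\label{lem:two}
Let $G:E\to E$ be monotone and positively homogeneous, and set $q(a):=\langle a,Ga\rangle\ge0$. Then
\[
(\forall a,a'\in E)\quad\Big(\sqrt{q(a)}-\sqrt{q(a')}\Big)^2\le\langle a-a',Ga-Ga'\rangle .
\]
\end{lemma}
\begin{proof}
Set $m:=\langle a,Ga'\rangle+\langle a',Ga\rangle$. For $t>0$, monotonicity at $ta$ and $a'$ gives $t^2q(a)-tm+q(a')\ge0$. Hence
\[
m\le\inf_{t>0}\big(tq(a)+q(a')/t\big)=2\sqrt{q(a)q(a')}.
\]
The right-hand side of the claimed inequality equals $q(a)+q(a')-m$.
\end{proof}

\begin{theorem}[Similar steps have similar depths]\label{thm:depth}
Let \DD\ hold at $\bar x$. Let $K\ge1$, $r,r'>0$, $y\in B(\bar x,Kr)\setminus Z$, and $y'\in B(\bar x,Kr')$. Set $g:=Fy/r$ and $g':=Fy'/r'$. If
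\[
\max\{\|g-g'\|,\,K\omega(Kr),\,K\omega(Kr')\}\le\theta\le\min\{1,\|g\|/2\},
\]
then $\|g'\|\ge\|g\|/2$ and
\[
|\tau_{\bar x}(y)-\tau_{\bar x}(y')|\le\frac{10K^2\sqrt\theta}{\|g\|^2}.
\]
\end{theorem}
\begin{proof}
The first claim is the triangle inequality. Set $a:=(y-\bar x)/r$ and $a':=(y'-\bar x)/r'$, which have norm at most $K$. By \eqref{e:omega}, $\|Ga-g\|\le\theta$ and $\|Ga'-g'\|\le\theta$, so $\|Ga-Ga'\|\le3\theta$. Since $G$ is nonexpansive and $G0=0$, we have $q(a),q(a')\le K^2$. Lemma~\ref{lem:two} now gives
\[
|q(a)-q(a')|\le2K\sqrt{6K\theta}\le5K^2\sqrt\theta .
\]
Consequently $|\langle a,g\rangle-\langle a',g'\rangle|\le5K^2\sqrt\theta+2K\theta\le7K^2\sqrt\theta$.

The two depths are $\tau=\langle a,g\rangle/\|g\|^2$ and $\tau'=\langle a',g'\rangle/\|g'\|^2$, and so
\[
\|g\|^2(\tau-\tau')=\langle a,g\rangle-\langle a',g'\rangle+\tau'\big(\|g'\|^2-\|g\|^2\big).
\]
Here $|\tau'|\le K/\|g'\|$ and $\big|\|g'\|^2-\|g\|^2\big|\le3\theta\|g'\|$. The last term is therefore at most $3K\theta\le3K^2\sqrt\theta$ in absolute value, which proves the result.
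\end{proof}

The two scales $r$ and $r'$ may be of entirely different sizes. This is what allows an old step to inform a new one.

\section{Centering with hindsight}\label{s:method}

\subsection{Sweeps}

We first describe how estimated depths are turned into trial points.

\begin{definition}\label{def:sweep}
A \emph{sweep} from $x\notin Z$ starts at $y_0:=x$. Given $y_0,\dots,y_i$, set
\[
W_i:=\spa\{Fy_l: l<i\}\quad\text{and}\quad v_i:=P_{W_i^\perp}Fy_i .
\]
If $v_i=0$, the sweep ends. Otherwise, choose a depth estimate $t_i\ge1$, set
\begin{equation}\label{e:sweep}
y_{i+1}:=y_i-t_i\frac{\|Fy_i\|^2}{\|v_i\|^2}\,v_i,
\end{equation}
and evaluate $Fy_{i+1}$.
\end{definition}

Since $\dim W_i=i$, a sweep costs at most $n$ evaluations beyond $Fx$. By induction, $y_i\in x+W_i$, and $y_{i+1}$ is the projection of $x$ onto $\bigcap_{l\le i}H(y_l,y_l-2t_lFy_l)$. In other words, $y_{i+1}$ is the circumcenter of $x$ and its reflections in these hyperplanes. When $t_0=t_1=1$, we recover $y_1=Tx$ and $y_2=L_Tx$.

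Sweeps are modeled on the bundle step of Charisopoulos and Davis \cite{CD}, whose hyperplanes come from generalized gradients. The next proof follows their principle that either the residual becomes small or the rank grows.

\begin{lemma}\label{lem:sweep}
Consider a sweep from $x$, and set $r:=\|Fx\|$. Let $\Lambda\ge1$, $\bar x\in Z\cap B(x,\Lambda r)$, and $\eta\in\left]0,1\right]$. Suppose that
\begin{equation}\label{e:accurate}
|t_i-\tau_{\bar x}(y_i)|\,\frac{\|Fy_i\|}{r}\le\Big(\frac{\eta}{3\Lambda}\Big)^{n+1}
\end{equation}
whenever $t_i$ is chosen at a point with $\|y_i-x\|\le(\Lambda+1)r$ and $\|Fy_i\|>\eta r$. Then some point $y$ of the sweep satisfies
\begin{equation}\label{e:good}
\|Fy\|\le\eta r\quad\text{and}\quad\|y-x\|\le\|\bar x-x\|+\eta r.
\end{equation}
\end{lemma}
\begin{proof}
After a translation and a dilation, we may take $x=0$ and $r=1$. Let $\epsilon$ be the right-hand side of \eqref{e:accurate}, and set $b_i:=y_i-P_{W_i}\bar x$. Suppose that $y_i$ exists and that
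\begin{equation}\label{e:ind}
\|b_i\|+\epsilon\le(3\Lambda/\eta)^i\epsilon,
\end{equation}
as is the case for $i=0$. Since $i\le n$, we have $\|b_i\|\le\eta/2$, and so $\|y_i\|\le\|\bar x\|+\eta\le\Lambda+1$. Write $g:=Fy_i$. If $\|g\|\le\eta$, then $y_i$ satisfies \eqref{e:good}.

Suppose instead that $\|g\|>\eta$, and set $\tau:=\tau_{\bar x}(y_i)\ge1$. Because $y_i-\bar x=b_i-P_{W_i^\perp}\bar x$, we have
\begin{equation}\label{e:split}
\tau\|g\|^2=\langle b_i,g\rangle-\langle\bar x,v_i\rangle .
\end{equation}
It follows that $\Lambda\|v_i\|\ge\|g\|(\|g\|-\|b_i\|)\ge\eta\|g\|/2$. In particular $v_i\ne0$, so $y_{i+1}$ exists. By \eqref{e:sweep} and \eqref{e:split},
\[
b_{i+1}=b_i-\frac{t_i\|g\|^2+\langle\bar x,v_i\rangle}{\|v_i\|^2}v_i
=b_i-\frac{(t_i-\tau)\|g\|^2+\langle b_i,g\rangle}{\|v_i\|^2}v_i .
\]
With \eqref{e:accurate}, this gives $\|b_{i+1}\|\le\|b_i\|+(2\Lambda/\eta)(\epsilon+\|b_i\|)$, and so \eqref{e:ind} holds for $i+1$. This second case cannot occur for $i=n$, since $W_n=E$ forces $v_n=0$. Hence the first case occurs for some $i\le n$.
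\end{proof}

\subsection{The method}

\begin{definition}[Hindsight centering]\label{def:method}
Choose $x_0\in E$ and set $\Lambda_0:=1$. Stop as soon as any evaluated residual is zero. Write $r_k:=\|Fx_k\|$, and define the \emph{signature} of a point $y$ in cycle $k$ by
\[
s_k(y):=\frac1{r_k}(y-x_k,\,Fy)\in E\times E .
\]
Cycle $k=0,1,\dots$ consists of the following steps.
\begin{enumerate}[label=\textbf{\arabic*.}]
\item \textbf{Sweep.} Perform a sweep from $x_k$. Its points are the \emph{trial points} of cycle $k$. If $k=0$, use $t_i=1$. If $k\ge1$, the \emph{match} of a trial point $y$ is the first pair $(j,y')$, with $j<k$ and $y'$ a trial point of cycle $j$, that attains
\begin{equation}\label{e:mu}
\mu_k(y):=\min_{(j,y')}\Big\{\|s_k(y)-s_j(y')\|+\frac{r_j}{r_0}+\frac{r_k}{r_j}\Big\}.
\end{equation}
With $(j,y')$ the match of $y_i$, use
\begin{equation}\label{e:t}
t_i:=\max\Big\{1,\ \tau_{x_k}(y')-\frac{\Lambda_kr_k}{\|Fy'\|}\Big\}.
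\end{equation}
\item \textbf{Accept.} Call a trial point $y$ \emph{acceptable} if
\[
\|y-x_k\|\le\Lambda_k\big(r_k-2\|Fy\|\big).
\]
If there is one, let $x_{k+1}$ be the first acceptable point with least $\|Fy\|$, and set $\Lambda_{k+1}:=\Lambda_k$.
\item \textbf{Fall back.} Otherwise, let $x_{k+1}$ be the first Halpern iterate $w_m$ from $x_k$ with $\|Fw_m\|\le r_k/2$. Set $\Lambda_{k+1}:=\frac32\Lambda_k$ if $\|x_{k+1}-x_k\|>\Lambda_kr_k/4$, and $\Lambda_{k+1}:=\Lambda_k$ if not.
\end{enumerate}
\end{definition}

The three terms in \eqref{e:mu} ask for an old step that resembles the new one, that was taken near the limit, and that is large compared with the present error. The estimate \eqref{e:t} is the least depth of that step, subject to being at least $1$, over all candidate centers in $B(x_k,\Lambda_kr_k)$. Finding a match takes one pass through the stored points and no evaluations of $T$.

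Steps 2 and 3 ensure that
\begin{equation}\label{e:basic}
r_{k+1}\le r_k/2\quad\text{and}\quad\sum_k\Lambda_kr_k\le\sum_k(3/4)^kr_0\le4r_0 .
\end{equation}
Safeguards with summable perturbations are familiar from \cite{TP,FZB}, and restarted Halpern iterations from \cite{PR}. The particular test in Step 2 is chosen for the next lemma, which uses no property of $F$.

\begin{lemma}\label{lem:safe}
Let an infinite sequence $(x_k)$ with $r_k>0$ be generated by Steps 2 and 3, using arbitrary finite sets of trial points and any fallback that achieves $r_{k+1}\le r_k/2$. Suppose that $\|x_{k+1}-x_k\|/r_k$ is bounded over the fallback cycles. Then $(x_k)$ has a limit $\bar x$, and there exist $k_0\ge1$ and $\Lambda\ge1$ such that the following hold for $k\ge k_0$.
\begin{enumerate}[label=(\roman*)]
\item\label{safe1} $\Lambda_k=\Lambda$ and $\|x_k-\bar x\|\le\Lambda r_k$.
\item\label{safe2} If $\eta\le1/12$ and a trial point of cycle $k$ satisfies \eqref{e:good} with $(x,r)=(x_k,r_k)$, then cycle $k$ does not fall back, and $r_{k+1}\le3\eta r_k$.
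\end{enumerate}
\end{lemma}
\begin{proof}
\ref{safe1}: The number $\Lambda_k$ grows only in fallback cycles with $\Lambda_k<4\|x_{k+1}-x_k\|/r_k$, and then by the factor $3/2$. It therefore equals some $\Lambda$ from an index $k_0$ onward. For $k\ge k_0$,
\begin{equation}\label{e:steps}
\|x_{k+1}-x_k\|\le
\begin{cases}
\Lambda(r_k-2r_{k+1})&\text{if cycle $k$ accepts,}\\
\Lambda r_k/4&\text{if cycle $k$ falls back.}
\end{cases}
\end{equation}
Both bounds are at most $\Lambda(r_k-r_{k+1})$. Summing gives convergence and \ref{safe1}.

\ref{safe2}: This is clear if the trial point is acceptable. If it is not, then $\|\bar x-x_k\|+\eta r_k>\Lambda(1-2\eta)r_k$, and so
\begin{equation}\label{e:far}
\|\bar x-x_k\|>\Lambda(1-3\eta)r_k\ge\tfrac34\Lambda r_k .
\end{equation}
On the other hand, $\|\bar x-x_k\|\le\|x_{k+1}-x_k\|+\Lambda r_{k+1}$. In a fallback cycle, \eqref{e:steps} would bound this by $\frac34\Lambda r_k$, contrary to \eqref{e:far}. Hence the cycle accepts, and $\|\bar x-x_k\|\le\Lambda(r_k-r_{k+1})$. Comparison with \eqref{e:far} gives $r_{k+1}<3\eta r_k$.
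\end{proof}

\subsection{Convergence}

We next show that the history contains a good match in all but finitely many cycles. This is the packing argument used to analyze nearest neighbor rules under arbitrary sampling; compare \cite{KP}.

\begin{lemma}\label{lem:novel}
Fix $\Lambda\ge1$. For $\delta\in\left]0,1\right]$, call a cycle $k\ge1$ \emph{$\delta$-novel} if it has a trial point $y$ with $\|y-x_k\|\le(\Lambda+1)r_k$ and $\mu_k(y)>\delta$. There are at most $C_0\delta^{-(2n+1)}$ such cycles, where $C_0$ depends only on $n$ and $\Lambda$.
\end{lemma}
\begin{proof}
In each $\delta$-novel cycle $k$, choose such a point $y$ and let $\sigma_k:=s_k(y)$. Since $F$ is nonexpansive, $\|Fy\|\le(\Lambda+2)r_k$, and so $\|\sigma_k\|\le2\Lambda+3$.

Let $m:=\lceil\log_2(4/\delta)\rceil$. If $j\ge m$ and $k\ge j+m$ are both $\delta$-novel, then $r_j/r_0+r_k/r_j\le\delta/2$ by \eqref{e:basic}. Hence \eqref{e:mu} forces $\|\sigma_k-\sigma_j\|>\delta/2$. By comparing volumes in $E\times E$, each residue class modulo $m$ contains at most $(1+4(2\Lambda+3)/\delta)^{2n}$ novel cycles $k\ge m$. Since $m\le4/\delta$, the result follows.
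\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $T:E\to E$ be firmly nonexpansive with $Z\ne\emptyset$, and run hindsight centering from any $x_0\notin Z$. Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{m1} Either the method stops at a fixed point, or $(x_k)$ converges to some $\bar x\in Z$. For $0<\varepsilon<r_0$, it finds a point with $\|Fy\|\le\varepsilon$ within
\[
1+n\lceil\log_2(r_0/\varepsilon)\rceil+20\dist(x_0,Z)/\varepsilon
\]
evaluations.
\item\label{m2} Suppose that the method does not stop, and that \EB\ and \DD\ hold at $\bar x$. Then all but finitely many cycles cost at most $n$ evaluations, and
\[
\lim_{k\to\infty}\frac{\|x_{k+1}-\bar x\|}{\|x_k-\bar x\|}=0 .
\]
\item\label{m3} Suppose in addition that $\omega(t)=O(t^\alpha)$ as $t\downarrow0$, for some $\alpha\in\left]0,1\right]$. Then there is $C>0$ such that
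\[
(\forall k\ge1)\quad\|x_k-\bar x\|\le(C/k)^{k/\nu},\quad\text{where}\quad\nu:=(2n+1)(2n+4)/\alpha .
\]
In particular, the method is within $\varepsilon$ of $\bar x$ after $O\big(\log(1/\varepsilon)/\log\log(1/\varepsilon)\big)$ evaluations.
\item\label{m4} If \EB\ and \SP\ hold at every point of $Z$, then the method stops at a fixed point after finitely many evaluations.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{m1}: An accepted step has length at most $\Lambda_kr_k$, and a fallback does not increase the distance to any $z\in Z$. Thus
\[
(\forall z\in Z)\quad\|x_{k+1}-z\|\le\|x_k-z\|+\Lambda_kr_k .
\]
If the run is infinite, then \eqref{e:basic} shows that $\|x_k-z\|$ converges for each $z\in Z$. The sequence therefore has a cluster point $\bar x$, which lies in $Z$ because $r_k\to0$. Taking $z=\bar x$ gives $x_k\to\bar x$.

Let $D:=\dist(x_0,Z)\ge r_0$. The same inequality gives $\dist(x_k,Z)\le D+4r_0\le5D$. By Lemma~\ref{lem:halpern}, cycle $k$ costs at most $n+10D/r_k$ evaluations. There are at most $\lceil\log_2(r_0/\varepsilon)\rceil$ cycles with $r_k>\varepsilon$, and the sum of $1/r_k$ over them is at most $2/\varepsilon$. This shows \ref{m1}.

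\medskip
\emph{Preparation for \ref{m2}--\ref{m4}.} Suppose that the run is infinite and that \EB\ holds at $\bar x$. In every late fallback cycle, $\|x_{k+1}-x_k\|\le2\dist(x_k,Z)\le2\kappa r_k$. Hence Lemma~\ref{lem:safe} applies and provides $k_0$ and $\Lambda$. Set $K:=2\Lambda+2$.

Let $0<\delta<r_{k_0}/r_0$, and let $k\ge k_0$ be a cycle that is not $\delta$-novel. Consider any of its trial points $y=y_i$ at which $t_i$ is chosen and $\|y-x_k\|\le(\Lambda+1)r_k$. Its match $(j,y')$ satisfies
\begin{equation}\label{e:match}
\|s_k(y)-s_j(y')\|\le\delta,\qquad r_j\le\delta r_0,\qquad r_k\le\delta r_j .
\end{equation}
In particular $j>k_0$ and $\|y'-x_j\|\le(\Lambda+2)r_j$. By Lemma~\ref{lem:safe}\ref{safe1},
\begin{equation}\label{e:balls}
y\in B(\bar x,Kr_k)\quad\text{and}\quad y'\in B(\bar x,Kr_j).
\end{equation}
Moreover, \eqref{e:tau}, \eqref{e:t}, and $\|x_k-\bar x\|\le\Lambda r_k$ together give
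\begin{equation}\label{e:hind}
\tau_{\bar x}(y')-\frac{2\Lambda r_k}{\|Fy'\|}\le t_i\le\tau_{\bar x}(y').
\end{equation}

\ref{m2}: Fix $\eta\in\left]0,1/12\right]$. By \eqref{e:omega}, we may choose $\delta$ so small that
\begin{equation}\label{e:theta}
\theta:=\max\{\delta,K\omega(K\delta r_0)\}
\quad\text{satisfies}\quad
\frac{11K^2\sqrt\theta}{\eta}\le\Big(\frac\eta{3\Lambda}\Big)^{n+1}.
\end{equation}
In particular $\theta\le\eta/2$. Let $k,y,j,y'$ be as above, set $g:=Fy/r_k$ and $g':=Fy'/r_j$, and suppose that $\|g\|>\eta$. By \eqref{e:match} and \eqref{e:balls}, Theorem~\ref{thm:depth} applies. Combining it with \eqref{e:hind}, we obtain
\begin{align*}
|t_i-\tau_{\bar x}(y)|\,\|g\|
&\le\frac{10K^2\sqrt\theta}{\|g\|}+2\Lambda\,\frac{r_k}{r_j}\,\frac{\|g\|}{\|g'\|}\\
&\le\frac{10K^2\sqrt\theta}{\eta}+4\Lambda\delta
\le\frac{11K^2\sqrt\theta}{\eta}.
\end{align*}
By \eqref{e:theta}, this is \eqref{e:accurate}. Lemmas~\ref{lem:sweep} and~\ref{lem:safe}\ref{safe2} now show that cycle $k$ does not fall back, and that $r_{k+1}\le3\eta r_k$. By Lemma~\ref{lem:novel}, these conclusions hold for all but at most
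\begin{equation}\label{e:count}
k_0+C_0\delta^{-(2n+1)}
\end{equation}
cycles. As $\eta$ is arbitrary, $r_{k+1}/r_k\to0$. Since $r_k\le\|x_k-\bar x\|\le\Lambda r_k$ for $k\ge k_0$, this shows \ref{m2}.

\medskip
\ref{m3}: Condition \eqref{e:theta} asks that $\theta$ be at most a fixed multiple of $\eta^{2n+4}$. We may therefore take $\delta=c\,\eta^{(2n+4)/\alpha}$, with $c>0$ independent of $\eta$. Applying \eqref{e:count} with $\eta=\rho/12$, we find $C_1$ such that
\[
(\forall\rho\in\left]0,1\right])\quad\#\{k: r_{k+1}/r_k\ge\rho\}\le C_1\rho^{-\nu}.
\]
The $l$th largest of the ratios $r_1/r_0,\dots,r_k/r_{k-1}$ is thus at most $(C_1/l)^{1/\nu}$. Multiplying them,
\[
r_k\le r_0\big(C_1^k/k!\big)^{1/\nu}\le r_0(3C_1/k)^{k/\nu}.
\]
Lemma~\ref{lem:safe}\ref{safe1} gives the stated bound after the constant is enlarged. By \ref{m2}, $x_k$ is reached within $nk+O(1)$ evaluations, and the count follows.

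\medskip
\ref{m4}: Suppose that the run is infinite. Take $\delta$ so small that the identity in \SP\ holds on $B(\bar x,K\delta r_0)$, and take a cycle $k\ge k_0$ that is not $\delta$-novel. For $y$ and $y'$ as above, \eqref{e:match} and \eqref{e:balls} give $\tau_{\bar x}(y)=\tau_{\bar x}(y')=1$, and then \eqref{e:hind} gives $t_i=1$. Hence Lemma~\ref{lem:sweep} applies to this one sweep for \emph{every} $\eta\in\left]0,1\right]$. One of its finitely many points must have zero residual, so the method stops, a contradiction.
\end{proof}

\section{Primal/Dual Implementation}\label{s:duality}

Let $f$ and $g$ be proper, lower semicontinuous, convex functions on Euclidean spaces, let $M$ be a linear map into $E$, and consider
\begin{equation}\label{e:primal}
\text{minimize}\quad f(u)+g(w)\quad\text{subject to}\quad Mu=w .
\end{equation}
We assume that \eqref{e:primal} has a KKT point: a triple $(u,w,\lambda)$ with $Mu=w$, $\lambda\in\partial g(w)$, and $-M^T\lambda\in\partial f(u)$. ADMM with penalty $\gamma>0$ is the DR method for the dual functions $d_1:=f^*\circ(-M^T)$ and $d_2:=g^*$; see \cite[Section~5]{L} and the references there. Its governing operator is the firmly nonexpansive map
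\begin{equation}\label{e:DR}
T:=\tfrac12(\Id+R_1R_2),\qquad R_i:=2\prox_{\gamma d_i}-\Id .
\end{equation}
One evaluation of $T$, at any $y$, is one pass through the primal subproblems (assumed solvable, as usual):
\begin{align*}
w&:=\prox_{g/\gamma}(y/\gamma),\qquad\lambda:=y-\gamma w,\\
u&\in\argmin_{u'}\Big\{f(u')+\langle\lambda,Mu'\rangle+\frac\gamma2\|Mu'-w\|^2\Big\},\qquad Fy=\gamma(w-Mu).
\end{align*}
If $Fy=0$, then $(u,w,\lambda)$ is a KKT point. Conversely, every KKT point gives the fixed point $\lambda+\gamma w$. Hindsight centering can therefore be wrapped around the existing subproblem solvers.

\begin{corollary}\label{cor:admm}
Apply hindsight centering to \eqref{e:DR}, from any starting point.
\begin{enumerate}[label=(\roman*)]
\item\label{c1} If $f$ and $g$ are semialgebraic, the method does not stop, and \EB\ holds at its limit, then the conclusions of Theorem~\ref{thm:main}\ref{m2} and~\ref{m3} hold, for some $\alpha$.
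\item\label{c2} If $f$ and $g$ are piecewise linear-quadratic, then either the method stops at a fixed point or those conclusions hold with $\alpha=1$.
\item\label{c3} If $f$ and $g$ are polyhedral, then the method stops at a fixed point after finitely many evaluations.
\end{enumerate}
\end{corollary}
\begin{proof}
\ref{c1}: We argue as in \cite{BDL}. By the Tarski--Seidenberg theorem, $F$ is semialgebraic. For each $e$, the curve $t\mapsto F(\bar x+te)/t$ is bounded and semialgebraic, so it has a limit as $t\downarrow0$. This is \DD. The function $\omega$ is then semialgebraic and tends to $0$, so its Puiseux expansion gives $\omega(t)=O(t^\alpha)$ for some $\alpha\in\left]0,1\right]$.

\ref{c2}: The functions $d_i$ are piecewise linear-quadratic, so their proximity operators, and hence $F$, are piecewise affine \cite[11.14 and 12.30]{RW}. Thus \DD\ holds with $\omega(t)=0$ for small $t$. Robinson \cite{Rob} showed that a set-valued map whose graph is a finite union of polyhedra is locally upper Lipschitz at every point. Applied to $F^{-1}$ at $0$, this gives \EB\ at every point of $Z$.

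\ref{c3}: By the last argument and Theorem~\ref{thm:main}\ref{m4}, we need only verify \SP. Let $h$ be a proper polyhedral convex function, and let $\bar b\in\partial h(\bar a)$. Both $h$ and $h^*$ are polyhedral, and inactive pieces and constraints remain inactive under small perturbations. Hence $\partial h(a)\subset\partial h(\bar a)$ and $\partial h^*(b)\subset\partial h^*(\bar b)$ for $(a,b)$ near $(\bar a,\bar b)$.

For such a pair with $b\in\partial h(a)$, it follows that $b\in\partial h(\bar a)$ and $\bar b\in\partial h(a)$. Monotonicity of $\partial h$ then gives both $\langle a-\bar a,b-\bar b\rangle\ge0$ and the reverse inequality. Therefore
\[
\|(a-b)-(\bar a-\bar b)\|=\|(a+b)-(\bar a+\bar b)\|.
\]
Take $a=\prox_hy$ and $b=y-a$, which depend continuously on $y$. We see that $R_h:=2\prox_h-\Id$ satisfies $\|R_hy-R_h\bar y\|=\|y-\bar y\|$ for all $y$ near any given $\bar y$. Applying this to $\gamma d_2$ at $\bar x\in Z$ and to $\gamma d_1$ at $R_2\bar x$, we get $\|Ry-\bar x\|=\|y-\bar x\|$ near $\bar x$. This is \SP, because $\|y-\bar x\|^2-\|Ry-\bar x\|^2=4\langle Ty-\bar x,Fy\rangle$.
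\end{proof}

Part \ref{c1} includes second-order cone and semidefinite programs. For these, an error bound is already the usual hypothesis for \emph{linear} convergence of ADMM; see, for example, \cite{DLY}. Part \ref{c2} includes the lasso and all solvable convex quadratic programs.

\subsection{Example: Basis Pursuit}

To minimize $\|u\|_1$ subject to a consistent system $Au=b$, take $M=\Id$, $g=\|\cdot\|_1$, and $f$ the indicator function of the feasible set. This is the problem computed in \cite{L}. It has a minimizer and $g$ is finite everywhere, so a KKT point exists. By Corollary~\ref{cor:admm}\ref{c3}, hindsight centering returns an exact solution after finitely many ADMM passes. This holds for every such $A$ and $b$, every penalty, and every starting point, including degenerate instances. The proof also shows that the spiraling property suspected in \cite{L} does hold for this problem near each fixed point, with a spherical Lyapunov function.

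\section{Limits of acceleration}\label{s:lower}

In this section, a \emph{deterministic algorithm} is any rule that produces queries $y_1,y_2,\dots\in E$, where $y_{N+1}$ depends only on $Ty_1,\dots,Ty_N$. Outputs are counted as queries, and an algorithm that stops is regarded as repeating its output. Computation and memory are unrestricted.

\subsection{The rate is optimal}

The lower bound holds even for contractions that are exactly homogeneous about their fixed point. We need an interpolation lemma for such maps. Say that $z\in E$ is \emph{$L$-consistent} with a family of pairs $(y_i,w_i)$ if
\begin{equation}\label{e:consistent}
\|s(w_i-z)-t(w_j-z)\|\le L\|s(y_i-z)-t(y_j-z)\|
\end{equation}
for all $i,j$ and all $s,t\ge0$.

\begin{lemma}\label{lem:extend}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{x1} The point $z$ is $L$-consistent if and only if there is a positively homogeneous, $L$-Lipschitz $S:E\to E$ with $S(y_i-z)=w_i-z$ for all $i$.
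\item\label{x2} Let $z$ be $L$-consistent with $L\le1$, and at distance at least $h$ from every $\aff\{y_i,y_j\}$. If $0\le\epsilon\le1/2$, then every $z'\in B(z,\epsilon h)$ is $(L+4\epsilon)$-consistent.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{x1}: The ``if'' part is immediate. Conversely, by \eqref{e:consistent}, the assignments $0\mapsto0$ and $s(y_i-z)\mapsto s(w_i-z)$, $s\ge0$, define an $L$-Lipschitz map on a cone. Kirszbraun's theorem extends it to an $L$-Lipschitz $S_0:E\to E$. We now average over dilations. The maps
\[
S_m(a):=\frac1m\int_0^m2^{-u}S_0(2^ua)\,du\qquad(m\ge1)
\]
are also $L$-Lipschitz extensions, and $\|2^{-v}S_m(2^va)-S_m(a)\|\le2L|v|\|a\|/m$ for $v\in\R$. By the Arzel\`a--Ascoli theorem, a subsequence converges pointwise, and its limit is as required.

\ref{x2}: Let $\Delta:=\|s(y_i-z)-t(y_j-z)\|$. If $s\ne t$, then $(sy_i-ty_j)/(s-t)$ lies in $\aff\{y_i,y_j\}$. Hence $\Delta\ge|s-t|h$ in all cases. Replacing $z$ by $z'$ changes each of the two norms in \eqref{e:consistent} by at most $|s-t|\epsilon h\le\epsilon\Delta$. Thus $z'$ is consistent with constant $(L+\epsilon)/(1-\epsilon)\le L+4\epsilon$.
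\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\ge2$. For every deterministic algorithm, there is a firmly nonexpansive $T$ with a unique fixed point $\bar x\in B(0,1)$, satisfying \EB\ with $\kappa=4$ and \DD\ with $\omega\equiv0$, such that
\[
(\forall N\ge1)\quad\|y_N-\bar x\|\ge\tfrac12\,32^{-N}(N!)^{-3}.
\]
For this $T$, accuracy $\varepsilon$ requires at least $(\frac13-o(1))\log(1/\varepsilon)/\log\log(1/\varepsilon)$ evaluations.
\end{theorem}
\begin{proof}
Set
\[
\epsilon_N:=\frac1{16N^2},\qquad L_N:=4\sum_{i=1}^N\epsilon_i<\frac12,\qquad h_N:=32^{-N}(N!)^{-3},
\]
so that $h_N=\epsilon_Nh_{N-1}/(2N)$. Starting from $z_0:=0$, we construct points $z_N$ and answers $Ty_N:=(y_N+w_N)/2$ with two properties: $z_N$ is $L_N$-consistent with $(y_i,w_i)_{i\le N}$, and $z_N$ is at distance at least $h_N$ from $\aff\{y_i,y_j\}$ for all $i,j\le N$.

Suppose this is done for $N-1$, and let $y_N$ be the next query. Take a two-dimensional disc of radius $\rho:=\epsilon_Nh_{N-1}$ centered at $z_{N-1}$. Project the $N$ sets $\aff\{y_i,y_N\}$, $i\le N$, orthogonally onto its plane. Each projection is a line or a point, and its $h_N$-neighborhood covers area at most $4\rho h_N$ in the disc. Since $4N\rho h_N=2\rho^2<\pi\rho^2$, some point $z_N$ of the disc is at distance at least $h_N$ from all these projections, and hence from the $N$ sets themselves. Its distance from the older sets is at least $(1-\epsilon_N)h_{N-1}\ge h_N$.

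By Lemma~\ref{lem:extend}\ref{x2}, $z_N$ is $L_N$-consistent with the first $N-1$ pairs. Take a corresponding map $S$ from Lemma~\ref{lem:extend}\ref{x1}, and set $w_N:=z_N+S(y_N-z_N)$. Then $z_N$ is $L_N$-consistent with all $N$ pairs, which completes the induction.

The points $z_N$ converge to some $\bar x$ with $\|\bar x-z_N\|\le h_N\sum_i\epsilon_i\le h_N/8$ for all $N\ge0$. Hence $\|y_N-\bar x\|\ge h_N/2$. Passing to the limit in \eqref{e:consistent}, $\bar x$ is $\frac12$-consistent with the whole sequence of pairs. Let $S$ be a corresponding map, and define $Ry:=\bar x+S(y-\bar x)$ and $T:=(\Id+R)/2$. This $T$ is firmly nonexpansive and reproduces every answer. Finally, $F(\bar x+e)=(e-Se)/2$ is positively homogeneous in $e$ and has norm at least $\|e\|/4$.
\end{proof}

\subsection{Both hypotheses are needed}

The following is an application of the classical nested interval argument. Part \ref{n2} is a monotone version of the phenomenon studied by Sikorski and Trojan \cite{ST}.

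\begin{theorem}\label{thm:necessary}
Let $E=\R$. For every deterministic algorithm, there is a firmly nonexpansive $T$ with a unique fixed point $\bar x$ such that $|y_N-\bar x|\ge\frac23\,4^{-N}$ for all $N$. It may be chosen to have either one of the following properties:
\begin{enumerate}[label=(\roman*)]
\item\label{n1} \EB\ holds at $\bar x$;
\item\label{n2} $T$ is $C^\infty$, so that \DD\ holds at $\bar x$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $h_N:=4^{-N}$, $z_0:=0$, and $I_N:=\left]z_N-h_N,z_N+h_N\right[$. Given $y_N$, choose $z_N=z_{N-1}\pm h_N$ so that $y_N\notin I_N$. This is possible because the two candidate intervals are disjoint. Each $I_N$ lies in the middle half of $I_{N-1}$, and $\bar x:=\lim z_N$ satisfies $|\bar x-z_N|\le h_N/3$. This gives the bound. It remains to define $T$ so that $Ty_N$ is determined by $y_N$ and $z_0,\dots,z_N$.

\ref{n1}: With $\chi(s):=\max\{0,\min\{1,2-2|s|\}\}$, let
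\[
Ry:=\sum_{i\ge0}(z_{i+1}-z_i)\,\chi\Big(\frac{y-z_i}{h_i}\Big).
\]
The terms with $i\ge N$ vanish at $y_N$. Each term has slopes $0$ or $\pm\frac12$, and the open sets on which different terms have nonzero slope are disjoint. Hence $R$ is $\frac12$-Lipschitz. Since $R\bar x=\bar x$, \EB\ holds with $\kappa=4$.

\ref{n2}: Let $\varsigma$ be $C^\infty$ and nondecreasing, with $\varsigma(s)=0$ for $|s|\le\frac12$ and $\varsigma(s)=\operatorname{sign}s$ for $|s|\ge1$. Let
\[
Fy:=c\sum_{i\ge0}2^{-i^2}\varsigma\Big(\frac{y-z_i}{h_i}\Big).
\]
The series and all its derivatives converge uniformly. For small $c>0$, depending only on $\varsigma$, we have $0\le F'\le1$, which gives \eqref{e:fne}. At $y_N$, the value of $\varsigma$ in every term with $i\ge N$ is $\operatorname{sign}(y_N-z_N)$. All terms vanish at $\bar x$. At any other $y$, the nonzero terms have the sign of $y-\bar x$, and there is at least one.
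\end{proof}

\section{Beyond nonexpansive operators}\label{s:general}

Nonconvex problems give operators that are not nonexpansive, and then Lemma~\ref{lem:two} is unavailable. We close by showing that \EB\ and \DD\ still suffice for superlinear convergence in the root sense. This is an existence result: the algorithm involves enumeration, and we claim no rate for it.

In this section, $F:E\to Y$ is any map into a Euclidean space, $Z:=F^{-1}(0)$, and \EB\ and \DD\ are read verbatim. The idea is to probe $F$ at distances that are large compared with the current error. By homogeneity, the error then acts as a small perturbation, and Rademacher's theorem provides directions in which the response is almost linear. (Homogeneous models were used for smooth minimization by Jacobson and Oksman \cite{JO}.)

\begin{theorem}\label{thm:general}
For each $n$, there is a deterministic algorithm, using only values of $\|F\|$, with the following property. Suppose that $F$ is Lipschitz near $x^\circ\in Z$ and satisfies \EB\ at $x^\circ$. From any $x_0$ sufficiently near $x^\circ$, the algorithm either stops at a zero of $F$, or generates $x_k\to\bar x\in Z$ with a bounded number of evaluations per cycle. In the second case, if \DD\ holds at $\bar x$, then
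\[
\lim_{k\to\infty}\|x_k-\bar x\|^{1/k}=0 .
\]
\end{theorem}
\begin{proof}
\textbf{The algorithm.} A \emph{rule} is a tuple $(b,u_1,\dots,u_n,v_1,\dots,v_n)$ of vectors in $\mathbb Q^n$. In cycle $k$, it proposes the single trial point
\begin{equation}\label{e:rule}
y:=x_k+r_kb-\sum_{i=1}^n\|F(x_k+r_ku_i)\|\,v_i .
\end{equation}
We then apply Steps 2 and 3 of Definition~\ref{def:method}, with a different fallback: for a fixed enumeration $(p_i)$ of $\mathbb Q^n$, take the first point $x_k+r_kp_i$ whose residual has norm at most $r_k/2$.

To select rules, fix a list in which every rule occurs infinitely often. Keep a level $\ell_k\ge1$, with $\ell_0=1$. Each level has its own pointer, initially at the head of the list, and cycle $k$ uses the rule indicated by the pointer of $\ell_k$. The cycle \emph{succeeds} if $r_{k+1}\le2^{-\ell_k}r_k$, and then $\ell_{k+1}:=\ell_k+1$. Otherwise it \emph{fails}, the pointer of $\ell_k$ advances by one, and $\ell_{k+1}:=\ell_k-1$. By \eqref{e:basic}, level $1$ never fails.

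\medskip
\textbf{Convergence.} Let $F$ be $L$-Lipschitz and satisfy the error bound on $U:=B(x^\circ,\varrho)$. Choose $i_0$ so that every point of $B(0,\kappa+1)$ is within $1/(2L)$ of one of $p_1,\dots,p_{i_0}$. Set $\beta:=\max\{\kappa+1,\|p_1\|,\dots,\|p_{i_0}\|\}$. If $B(x_k,\beta r_k)\subset U$, then $B(x_k,(\kappa+1)r_k)$ contains a zero of $F$. A fallback therefore ends at some $i\le i_0$ and moves by at most $\beta r_k$.

For $x_0$ near $x^\circ$, we have $\|x_0-x^\circ\|+(4+3\beta)r_0<\varrho$. By \eqref{e:basic} and induction, the total movement is at most $(4+2\beta)r_0$, and $B(x_k,\beta r_k)\subset U$ for every $k$. Each cycle costs at most $n+1+i_0$ evaluations. If the run is infinite, Lemma~\ref{lem:safe} applies, and the limit $\bar x$ is a zero of $F$ in the interior of $U$.

\medskip
\textbf{Good rules exist.} Assume \DD\ at $\bar x$. We claim that, for each $\eta>0$, there is a rule whose proposal satisfies \eqref{e:good}, with $(x,r)=(x_k,r_k)$, for all large $k$.

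The function $\psi(e):=\|Ge\|$ is positively homogeneous and $L$-Lipschitz, and hence differentiable almost everywhere. Let $W$ be the span of all its gradients. The derivative of $\psi$ along any vector of $W^\perp$ vanishes almost everywhere, so $\psi$ is invariant under translation by $W^\perp$. In particular,
\begin{equation}\label{e:W}
(\forall c\in E)\quad\psi(P_Wc-c)=\psi(0)=0 .
\end{equation}
Choose points of differentiability $e_1,\dots,e_m$ whose gradients form a basis of $W$, and let $v_1,\dots,v_m\in W$ be the dual basis. For $s>0$, put $u_i:=se_i$ and $b:=s\sum_{i\le m}\psi(e_i)v_i$. For $i>m$, put $u_i=v_i=0$. As $s\to\infty$,
\begin{align*}
\Phi(c):=b-\sum_{i=1}^n\psi(u_i-c)v_i
&=\sum_{i=1}^ms\big(\psi(e_i)-\psi(e_i-c/s)\big)v_i\\
&\longrightarrow\sum_{i=1}^m\langle\nabla\psi(e_i),c\rangle v_i=P_Wc,
\end{align*}
uniformly for $\|c\|\le\Lambda$. Let $\zeta:=\eta/(4L+4)$. By fixing a large $s$ and then perturbing $b,u_i,v_i$ to rational vectors, we obtain a rule with $\|\Phi(c)-P_Wc\|\le\zeta$ on $B(0,\Lambda)$.

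Set $c_k:=(\bar x-x_k)/r_k$, so that $\|c_k\|\le\Lambda$ for $k\ge k_0$. By \eqref{e:omega},
\begin{equation}\label{e:blow}
\|F(x_k+r_kp)\|/r_k-\psi(p-c_k)\to0\quad\text{uniformly for bounded $p$.}
\end{equation}
For large $k$, the proposal \eqref{e:rule} is therefore $y=x_k+r_kp$ with $\|p-P_Wc_k\|\le2\zeta$. This gives $\|y-x_k\|\le\|\bar x-x_k\|+\eta r_k$. By \eqref{e:W} and \eqref{e:blow}, it also gives $\|Fy\|/r_k\le2L\zeta+o(1)\le\eta$. The claim is proved.

\medskip
\textbf{Superlinear convergence.} Fix a level $\ell$, and take $\eta:=2^{-\ell}/12$. By the claim and Lemma~\ref{lem:safe}\ref{safe2}, some rule never fails at level $\ell$ in late cycles. If level $\ell$ failed infinitely often, its pointer would pass every entry of the list, so this rule would fail there infinitely often. Hence each level fails only finitely often.

After the last failure at the levels up to $\ell$, the level rises whenever it is at most $\ell$. Thus $\ell_k\ge\ell$ for all $k\ge k_1$, for some $k_1$. From $k_1$ onward, failures never outnumber successes by more than $\ell_{k_1}$, and each success multiplies $r_k$ by at most $2^{-\ell}$. It follows that $\limsup_kr_k^{1/k}\le2^{-\ell/2}$. Since $\ell$ is arbitrary and $\|x_k-\bar x\|\le\Lambda r_k$ for $k\ge k_0$, the proof is complete.
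\end{proof}

The theorem applies to $F=\Id-T$ whenever $T$ is Lipschitz near a fixed point and satisfies $\dist(Ty,Z)\le\rho\dist(y,Z)$ there, with $\rho<1$. Indeed, that inequality gives \EB\ with $\kappa=1/(1-\rho)$. Thus every such linearly convergent iteration, convex or not, admits a superlinear acceleration, provided that $T$ is directionally differentiable at its fixed points.

\section{Conclusion}\label{s:conclusion}

Centering does not require an algorithm to spiral exactly. Directional differentiability makes the dynamics self-similar near the limit, and monotonicity reduces what must be learned about them to one scalar function of direction. Together with an error bound, this gives superlinear convergence from evaluations alone. With a H\"older remainder, and for fixed $n\ge2$, the best order that a deterministic method can guarantee is $\log(1/\varepsilon)/\log\log(1/\varepsilon)$.

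These results are asymptotic. The packing argument bounds the length of the learning phase only by a quantity that is exponential in a power of $n$, and the method stores its whole history. We make no claim about its performance in floating point arithmetic, or about iterating $L_T$ without a safeguard.

Two questions seem to us the most pressing. The first is whether a deterministic method can reach the superlinear regime after a number of evaluations that is polynomial in $n$ and $\kappa$, at least for exactly homogeneous operators. The second is how much can be gained by randomization, which the lower bounds of Section~\ref{s:lower} do not address.

\begin{thebibliography}{99}

\bibitem{BC} H.~H. Bauschke and P.~L. Combettes. \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}. Springer, second edition, 2017.

\bibitem{BBIS} R.~Behling, Y.~Bello-Cruz, A.~N. Iusem, and L.-R. Santos. On the centralization of the circumcentered-reflection method. \emph{Math. Program.}, 205:337--371, 2024.

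\bibitem{BBS} R.~Behling, J.~Y. Bello Cruz, and L.-R. Santos. Circumcentering the Douglas--Rachford method. \emph{Numer. Algorithms}, 78:759--776, 2018.

\bibitem{BDL} J.~Bolte, A.~Daniilidis, and A.~Lewis. Tame functions are semismooth. \emph{Math. Program.}, 117:5--19, 2009.

\bibitem{CD} V.~Charisopoulos and D.~Davis. A superlinearly convergent subgradient method for sharp semismooth problems. arXiv:2201.04611, 2022.

\bibitem{CL} J.~Collard and S.~B. Lindstrom. Finite recovery by extrapolation for the Douglas--Rachford method on affine subspaces. arXiv:2611.02694, 2026.

\bibitem{DLY} L.~Ding, H.~Lu, and J.~Yang. On the local linear convergence of operator splitting methods for conic programming. arXiv:2608.16054, 2026.

\bibitem{FZB} A.~Fu, J.~Zhang, and S.~Boyd. Anderson accelerated Douglas--Rachford splitting. \emph{SIAM J. Sci. Comput.}, 42:A3560--A3583, 2020.

\bibitem{IK} C.-M. Ip and J.~Kyparisis. Local convergence of quasi-Newton methods for B-differentiable equations. \emph{Math. Program.}, 56:71--89, 1992.

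\bibitem{JO} D.~H. Jacobson and W.~Oksman. An algorithm that minimizes homogeneous functions of $N$ variables in $N+2$ iterations and rapidly minimizes general functions. \emph{J. Math. Anal. Appl.}, 38:535--552, 1972.

\bibitem{JM} R.~Jiang and A.~Mokhtari. Online learning guided quasi-Newton methods with global non-asymptotic convergence. arXiv:2410.02626, 2024.

\bibitem{KP} S.~R. Kulkarni and S.~E. Posner. Rates of convergence of nearest neighbor estimation under arbitrary sampling. \emph{IEEE Trans. Inform. Theory}, 41:1028--1039, 1995.

\bibitem{Lieder} F.~Lieder. On the convergence rate of the Halpern-iteration. \emph{Optim. Lett.}, 15:405--418, 2021.

\bibitem{L} S.~B. Lindstrom. Computable centering methods for spiraling algorithms and their duals, with motivations from the theory of Lyapunov functions. \emph{Comput. Optim. Appl.}, 83:999--1026, 2022. arXiv:2001.10784.

\bibitem{PR} J.~Park and E.~K. Ryu. Exact optimal accelerated complexity for fixed-point iterations. In \emph{International Conference on Machine Learning}, 2022.

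\bibitem{PL} C.~Poon and J.~Liang. Trajectory of alternating direction method of multipliers and adaptive acceleration. In \emph{Advances in Neural Information Processing Systems}, 2019.

\bibitem{PQS} F.~A. Potra, L.~Qi, and D.~Sun. Secant methods for semismooth equations. \emph{Numer. Math.}, 80:305--324, 1998.

\bibitem{QS} L.~Qi and J.~Sun. A nonsmooth version of Newton's method. \emph{Math. Program.}, 58:353--367, 1993.

\bibitem{Rob} S.~M. Robinson. Some continuity properties of polyhedral multifunctions. \emph{Math. Programming Stud.}, 14:206--214, 1981.

\bibitem{RW} R.~T. Rockafellar and R.~J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.

\bibitem{ST} K.~Sikorski and G.~M. Trojan. Asymptotic near optimality of the bisection method. \emph{Numer. Math.}, 57:421--433, 1990.

\bibitem{SH} D.~Sun and J.~Han. Newton and quasi-Newton methods for a class of nonsmooth equations and related problems. \emph{SIAM J. Optim.}, 7:463--480, 1997.

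\bibitem{TP} A.~Themelis and P.~Patrinos. SuperMann: a superlinearly convergent algorithm for finding fixed points of nonexpansive operators. \emph{IEEE Trans. Automat. Control}, 64:4875--4890, 2019.

\end{thebibliography}

\end{document}
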